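\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Voc}{\mathcal L}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\CopyAx}{\mathsf{Copy}}
\newcommand{\rneg}[1]{\mathord{\sim}_{#1}\,}

\title[A Short Proof That Medvedev Logic Is $\Pi^0_1$-Complete]
{Medvedev Logic Is $\Pi^0_1$-Complete.\\ A Short Proof Without Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

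\begin{abstract}
Pawlowski and, independently, Almeida and Knudstorp have shown that
Medvedev logic \(\ML\) is undecidable, and in fact \(\Pi^0_1\)-complete
under computable many-one reductions. Both proofs encode periodic tilings
in a finite poset. We give a much shorter proof, which translates
first-order sentences into propositional formulas and applies
Trakhtenbrot's theorem.

The carrier of a Medvedev frame is divided into blocks, one for each
first-order variable. To give a variable a value is to shrink its block
to a point. A single formula detects the worlds obtained by assigning a
given set of variables, and implication into such formulas expresses
both classical negation and quantification. A sentence then has a finite
model iff its translation lies outside \(\ML\).
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Medvedev's logic of finite problems \cite{Medvedev1962} has a simple
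Kripke semantics. Given a finite nonempty set \(K\), let \(F(K)\) be the
frame whose worlds are the nonempty subsets of \(K\), the successors of
a world being its own nonempty subsets. These are the \emph{Medvedev
frames}, and
\[
 \ML=\{\psi:\psi\text{ is intuitionistically valid on }F(K)
 \text{ for every finite }K\neq\varnothing\}.
\]
The forcing relation is written out in Section~\ref{sec:recognition}.

It has been known since 1979 that \(\ML\) has no finite axiomatization
\cite{MSS1979}. Its decision problem \cite[Problem~16.3]{CZ1997} was
settled only in September 2026, by Pawlowski \cite{Pawlowski2026} and,
independently, by Almeida and Knudstorp \cite{AK2026}. Both start from
the periodic domino problem \cite{GK1972} and attach a finite poset to
each tile set. They show that periodic tilings correspond to certain
partial maps from Medvedev frames onto that poset, and they express the
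existence of such a map by a formula. Almeida and Knudstorp use
Zakharyaschev's canonical formulas for the last step. Pawlowski writes
out a formula directly, for a poset with \(15|T|+21\) points, where
\(T\) is the tile set, and with seven families of closure conditions.
Undecidability has since been transferred from \(\ML\) to related logics
by Xiao \cite{Xiao2026} and by Ji and Xiao \cite{JX2026}.

Here we give a new proof of the main theorem of \cite{Pawlowski2026}:
\(\ML\) is \(\Pi^0_1\)-complete under computable many-one reductions
(Theorem~\ref{thm:main}). It uses no tilings, no auxiliary poset and no
maps between frames. The case analysis is replaced by an induction on
first-order formulas with four cases. The only imported result is
Trakhtenbrot's theorem on finite satisfiability
\cite{Trakhtenbrot1950}. This is more elementary than the periodic
domino theorem, which requires an aperiodic tile set.

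The idea is to read worlds as partial assignments. Suppose that \(K\) is
divided into blocks \(K_0,\ldots,K_k\), and let the variable \(x_i\)
range over \(K_i\). A world that keeps all of \(K_i\) leaves \(x_i\)
unassigned, and a world that keeps one point of \(K_i\) assigns that
point to \(x_i\). For \(k=2\), choosing in turn \(x_1=a\), \(x_2=b\) and
\(x_0=u\) means following the path
\[
 K_0\cup K_1\cup K_2\ \supseteq\ K_0\cup\{a\}\cup K_2
 \ \supseteq\ K_0\cup\{a,b\}\ \supseteq\ \{u,a,b\}.
\]
To quantify along such paths we need two tests: whether a world meets
\(K_i\), and whether it includes \(K_i\). They are given by failure of
\(\neg c_i\) and failure of \(c_i\to h\), where \(c_i\) and \(h\) are
propositional variables. An arbitrary countermodel need not interpret
these formulas as intended. It does so, however, once we take for
\(K_i\) a minimal set that forces \(c_i\) and fails \(h\), and discard
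all points outside these sets.

This handles sentences in which every variable has a domain of its own.
An ordinary sentence is brought into that form by requiring its domains
to be copies of one another. Two elements count as copies when they have
the same neighbours in the extra block \(K_0\).

Several ingredients come from earlier work. Pawlowski's countermodels
\cite{Pawlowski2026} already have a carrier made of blocks, auxiliary
sets that fill a block, and variables that record the absence of a
certain kind of subset. Using a fixed formula in place of \(\bot\) is
familiar from Friedman's translation \cite{Friedman1978}. Double
negation relative to \(\neg p\vee\neg q\), together with passage to a
minimal refuting world, appears in the reductions of
\cite{Xiao2026,JX2026}. Evaluating one quantifier at each step through a
Kripke model is standard for Boolean quantifiers \cite{Ladner1977}, and
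our treatment of atoms is the usual representation of a digraph by
intersections of sets (see \cite{SDRW1989}). What we add is the
interpretation of first-order quantifiers by shrinking minimal
blocks.\footnote{Minimal blocks exist because the frame is finite. Our
argument therefore does not give the further results of \cite{AK2026} on
Skvortsov's logic of infinite problems.}

Section~\ref{sec:code} defines the sorted code of a sentence, and
Section~\ref{sec:models} shows that coding preserves and reflects finite
satisfiability. Section~\ref{sec:recognition} contains the translation
into propositional logic, which is the heart of the proof.
Section~\ref{sec:assembly} draws the conclusion.

\section{The first-order sentence and its sorted code}
\label{sec:code}

Our first-order formulas are built from binary relation symbols, without
equality, by means of \(\neg,\wedge,\exists\). The other connectives and
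\(\forall\) are the classical abbreviations. Structures are nonempty.

Until the end of Section~\ref{sec:recognition}, we fix such a sentence
\(\sigma\). After renaming, we may assume that distinct quantifier
occurrences in \(\sigma\) bind distinct variables, and that these
variables are \(x_1,\ldots,x_k\), with \(k\geq1\). We take one more
variable \(x_0\) and put \(I=\{0,\ldots,k\}\). Let \(\Voc\) consist of
the relation symbols of \(\sigma\) and one new binary symbol \(E\).

\begin{definition}[Sorted structures and formulas]\label{def:sorted}
A \emph{sorted structure} \(\fK\) consists of a finite set \(K\), a
partition of \(K\) into nonempty \emph{blocks} \(K_0,\ldots,K_k\), and a
relation \(P^{\fK}\subseteq(K\setminus K_0)\times K_0\) for each
\(P\in\Voc\).

A \emph{sorted formula} is built from the atoms \(P(x_i,x_0)\), where
\(P\in\Voc\) and \(1\leq i\leq k\), by means of \(\neg\), \(\wedge\) and
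the quantifiers \(\exists x_i\) for \(i\in I\). No quantifier may lie in
the scope of another quantifier on the same variable. Truth in \(\fK\)
is defined classically, with \(x_i\) ranging over \(K_i\). A
\emph{sorted model} of a sorted sentence is a sorted structure in which
it is true.
\end{definition}

\begin{definition}[Sorted code]\label{def:code}
For a subformula \(\varphi\) of \(\sigma\), let \(\varphi^\circ\) be the
result of replacing each atom \(R(x_i,x_j)\), including those with
\(i=j\), by
\begin{equation}
 \exists x_0\,\bigl(R(x_i,x_0)\wedge E(x_j,x_0)\bigr).
\label{eq:atom}
\end{equation}
The \emph{sorted code} \(\sigma^*\) is the conjunction of
\(\sigma^\circ\) with the sentences
\[
 \CopyAx_{ij}:=\forall x_i\,\exists x_j\,\forall x_0
 \bigwedge_{P\in\Voc}\bigl(P(x_i,x_0)\leftrightarrow P(x_j,x_0)\bigr)
\]
for all distinct \(i,j\in\{1,\ldots,k\}\). It is a sorted sentence.
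\end{definition}

\section{From a finite model to a sorted model, and back}
\label{sec:models}

In one direction we make \(k+1\) copies of a model. In the other we
identify elements that have the same neighbours in \(K_0\).

\begin{theorem}[Correctness of the code]\label{thm:code}
The sentence \(\sigma\) has a finite model iff \(\sigma^*\) has a sorted
model.
\end{theorem}

\begin{proof}
Let \(\fA\) be a finite model of \(\sigma\), with universe \(A\), and
let \(E^{\fA}\) be equality on \(A\). Put \(K_i=A\times\{i\}\) for
\(i\in I\), and
\[
 P^{\fK}=\bigl\{\bigl((a,i),(b,0)\bigr):
 (a,b)\in P^{\fA},\ 1\leq i\leq k\bigr\}\qquad(P\in\Voc).
\]
Then \(\CopyAx_{ij}\) holds, with \((a,j)\) as the witness for
\((a,i)\). At \(x_i=(a,i)\) and \(x_j=(b,j)\), the only possible witness
for \eqref{eq:atom} is \((b,0)\), so \eqref{eq:atom} holds iff
\((a,b)\in R^{\fA}\). Since each variable ranges over a copy of \(A\),
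it follows that \(\fK\models\sigma^\circ\).

Conversely, let \(\fK\models\sigma^*\). The \emph{type} \(\tp(a)\) of an
element \(a\in K\setminus K_0\) is the family of sets
\[
 \tp(a)_P=\{u\in K_0:(a,u)\in P^{\fK}\}\qquad(P\in\Voc).
\]
The sentence \(\CopyAx_{ij}\) says that each type occurring in \(K_i\)
occurs in \(K_j\). Hence \(\tp\) maps all of \(K_1,\ldots,K_k\) onto one
and the same finite nonempty set \(A\). Define a structure \(\fA\) on
\(A\) by letting \((t,t')\in R^{\fA}\) iff
\(t_R\cap t'_E\neq\varnothing\). For every subformula \(\varphi\) of
\(\sigma\) and all \(a_1\in K_1,\ldots,a_k\in K_k\), we have
\[
 \fK\models\varphi^\circ[a_1,\ldots,a_k]
 \quad\Longleftrightarrow\quad
 \fA\models\varphi[\tp(a_1),\ldots,\tp(a_k)].
\]
Indeed, for atoms this is the definition of \(R^{\fA}\). The equivalence
is preserved by \(\neg\) and \(\wedge\), and it is preserved by
\(\exists x_i\) because \(\tp\) maps \(K_i\) onto \(A\). Thus
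\(\fA\models\sigma\).
\end{proof}

\section{Recognizing a sorted model by a formula}
\label{sec:recognition}

Propositional formulas use \(\bot,\wedge,\vee,\to\), and \(\neg\psi\)
stands for \(\psi\to\bot\). A \emph{valuation} on \(F(K)\) specifies
which worlds force each variable, subject to \emph{persistence}: a
variable forced at \(X\) is forced at all nonempty subsets of \(X\).
Conjunction and disjunction are evaluated at the world itself, \(\bot\)
is never forced, and
\[
 X\Vdash\psi\to\chi
 \quad\Longleftrightarrow\quad
 \text{no nonempty }Y\subseteq X\text{ forces }\psi\text{ and fails }\chi.
\]
Here \emph{fails} means ``does not force''. Persistence extends to all
formulas, and forcing at \(X\) depends only on the valuation at subsets
of \(X\). A formula is \emph{valid} on \(F(K)\) if all worlds force it
under all valuations.

We use propositional variables \(c_i\) for \(i\in I\), \(e_P\) for
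\(P\in\Voc\), and \(h\).

\begin{definition}[Block model]\label{def:block}
A \emph{block model} consists of a finite set \(K\), a partition of
\(K\) into nonempty blocks \(K_0,\ldots,K_k\), and a valuation on
\(F(K)\) such that, for each \(i\in I\):
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3.2em,nosep]
\item a world forces \(c_i\) iff it is a subset of \(K_i\);
\item \(K_i\) fails \(h\), and its nonempty proper subsets force \(h\).
\end{enumerate}
The sorted structure \(\fK\) \emph{determined} by the block model has
the same blocks and the relations
\begin{equation}
 (a,u)\in P^{\fK}\quad\Longleftrightarrow\quad\{a,u\}\nVdash e_P
 \qquad(a\in K\setminus K_0,\ u\in K_0).
\label{eq:relations}
\end{equation}
\end{definition}

Conditions (B1) and (B2) give the two tests described in the
introduction:
\begin{equation}
 X\nVdash\neg c_i\ \Longleftrightarrow\ X\cap K_i\neq\varnothing,
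 \qquad\qquad
 X\nVdash c_i\to h\ \Longleftrightarrow\ K_i\subseteq X.
\label{eq:tests}
\end{equation}
For the second, note that \(K_i\) is the only world that forces \(c_i\)
and fails \(h\).

Let \(S\subseteq I\). An \emph{\(S\)-assignment} \(s\) chooses a value
\(s(i)\in K_i\) for each variable \(x_i\) with \(i\in S\). We represent
it by the world
\[
 X_s:=\{s(i):i\in S\}\cup\bigcup_{i\in I\setminus S}K_i.
\]
The empty assignment is represented by \(K\). If
\(S\subseteq T\subseteq I\), then comparing blocks shows that, for an
\(S\)-assignment \(s\) and a \(T\)-assignment \(t\),
\begin{equation}
 X_t\subseteq X_s\quad\Longleftrightarrow\quad t\text{ extends }s.
\label{eq:extends}
\end{equation}
Each \(S\) receives its own falsum and its own negation:
\[
 \bot_S:=\bigvee_{i\in S}\neg c_i\ \vee\bigvee_{i\in I\setminus S}(c_i\to h),
 \qquad\qquad
 \rneg{S}\psi:=\psi\to\bot_S.
\]

\begin{lemma}[Relative negation]\label{lem:negation}
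In a block model, a world \(X\) fails \(\rneg{S}\psi\) iff there is an
\(S\)-assignment \(s\) with \(X_s\subseteq X\) and \(X_s\Vdash\psi\).
\end{lemma}

\begin{proof}
By \eqref{eq:tests}, a world fails \(\bot_S\) iff it meets the blocks
indexed by \(S\) and includes the others, that is, iff it includes
\(X_s\) for some \(S\)-assignment \(s\). So if \(X\) fails
\(\rneg{S}\psi\), some subset of \(X\) forces \(\psi\) and includes such
an \(X_s\), and \(X_s\Vdash\psi\) by persistence. Conversely, if
\(X_s\subseteq X\) forces \(\psi\), then \(X_s\) itself witnesses the
failure of \(\psi\to\bot_S\) at \(X\).
\end{proof}

Call a sorted formula an \emph{\(S\)-formula} if its free variables have
indices in \(S\) and its quantified variables have indices outside
\(S\). Every sorted sentence is a \(\varnothing\)-formula. If
\(\exists x_i\,\varphi\) is an \(S\)-formula, then \(i\notin S\), and
\(\varphi\) is an \((S\cup\{i\})\)-formula because it does not quantify
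\(x_i\) again. We can therefore translate \(S\)-formulas into
propositional formulas by the following recursion:
\begin{equation}
\begin{aligned}
 P(x_i,x_0)^S&:=e_P\to(\neg c_i\vee\neg c_0),\\
 (\varphi_1\wedge\varphi_2)^S&:=\varphi_1^S\wedge\varphi_2^S,\\
 (\neg\varphi)^S&:=\rneg{S}\varphi^S,\\
 (\exists x_i\,\varphi)^S&:=\rneg{S}\rneg{S\cup\{i\}}\varphi^{S\cup\{i\}}.
\end{aligned}
\label{eq:translation}
\end{equation}

\begin{lemma}[Forcing is truth]\label{lem:truth}
Let a block model determine \(\fK\). For every \(S\subseteq I\), every
\(S\)-formula \(\varphi\) and every \(S\)-assignment \(s\),
\[
 X_s\Vdash\varphi^S\quad\Longleftrightarrow\quad\fK\models\varphi[s].
\]
In particular, a sorted sentence \(\theta\) is true in \(\fK\) iff
\(K\Vdash\theta^\varnothing\).
\end{lemma}

\begin{proof}
We use induction on \(\varphi\), for all \(S\) and \(s\) at once.

For an atom \(P(x_i,x_0)\), both \(i\) and \(0\) belong to \(S\). By
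\eqref{eq:tests}, a nonempty subset of \(X_s\) fails
\(\neg c_i\vee\neg c_0\) iff it contains both \(s(i)\) and \(s(0)\). By
persistence, some such subset forces \(e_P\) iff \(\{s(i),s(0)\}\) does.
Hence \(X_s\) forces the translation iff \(\{s(i),s(0)\}\nVdash e_P\).
By \eqref{eq:relations}, this says that the atom is true.

Conjunction is immediate.

For negation, \eqref{eq:extends} with \(T=S\) shows that \(s\) is the
only \(S\)-assignment whose world lies inside \(X_s\). Thus
Lemma~\ref{lem:negation} gives, for every propositional formula \(\psi\),
\begin{equation}
 X_s\Vdash\rneg{S}\psi\quad\Longleftrightarrow\quad X_s\nVdash\psi,
\label{eq:classical}
\end{equation}
and the induction hypothesis applies.

For \(\exists x_i\,\varphi\), put \(T=S\cup\{i\}\). Then
\begin{align*}
 X_s\Vdash\rneg{S}\rneg{T}\varphi^T
 &\iff X_s\nVdash\rneg{T}\varphi^T\\
 &\iff X_t\Vdash\varphi^T\text{ for some \(T\)-assignment \(t\) extending \(s\)}\\
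 &\iff \fK\models(\exists x_i\,\varphi)[s].
\end{align*}
The first step is \eqref{eq:classical}, the second is
Lemma~\ref{lem:negation} with \eqref{eq:extends}, and the third is the
induction hypothesis.
\end{proof}

For a sorted sentence \(\theta\), we now define
\begin{equation}
 \Delta:=\bigwedge_{0\leq i<j\leq k}\neg(c_i\wedge c_j),
 \qquad\qquad
 \alpha(\theta):=(\Delta\wedge\theta^\varnothing)\to
 \bigvee_{i\in I}(c_i\to h).
\label{eq:alpha}
\end{equation}

\begin{theorem}[Recognition]\label{thm:recognition}
A sorted sentence \(\theta\) has a sorted model iff
\(\alpha(\theta)\notin\ML\).
\end{theorem}

\begin{proof}
Let \(\fK\models\theta\). Define a valuation on \(F(K)\) by
\begin{align*}
 X\Vdash c_i&\iff X\subseteq K_i,\\
 X\Vdash h&\iff X\text{ includes no block},\\
 X\Vdash e_P&\iff P^{\fK}\cap(X\times X)=\varnothing.
\end{align*}
All three conditions pass to subsets. As the blocks are nonempty and
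disjoint, (B1) and (B2) hold and \(K\Vdash\Delta\). As
\(P^{\fK}\subseteq(K\setminus K_0)\times K_0\), equivalence
\eqref{eq:relations} holds too, so this block model determines \(\fK\).
Now \(K\Vdash\theta^\varnothing\) by Lemma~\ref{lem:truth}, while \(K\)
fails every \(c_i\to h\) by \eqref{eq:tests}. Hence
\(K\nVdash\alpha(\theta)\).

Conversely, let \(\alpha(\theta)\notin\ML\). Under some valuation on some
Medvedev frame, there is a world \(W\) that forces
\(\Delta\wedge\theta^\varnothing\) and fails every \(c_i\to h\). For each
\(i\in I\), some nonempty subset of \(W\) therefore forces \(c_i\) and
fails \(h\). Since \(W\) is finite, we may choose one that is minimal
under inclusion, and call it \(K_i\). Put \(K=\bigcup_{i\in I}K_i\) and
restrict the valuation to \(F(K)\). This leaves forcing at the subsets
of \(K\) unchanged.

Every singleton in \(K_i\) forces \(c_i\) by persistence. It also forces
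\(\Delta\), and so forces no \(c_j\) with \(j\neq i\). It follows that
the sets \(K_i\) are pairwise disjoint, and that a world of \(F(K)\)
forcing \(c_i\) has all its points in \(K_i\). Every nonempty subset of
\(K_i\) does force \(c_i\), so (B1) holds. The choice of \(K_i\) as a
minimal set then gives (B2).

We have obtained a block model. Since \(K\subseteq W\), persistence
gives \(K\Vdash\theta^\varnothing\). By Lemma~\ref{lem:truth},
\(\theta\) is true in the sorted structure that this block model
determines.
\end{proof}

\section{The complexity of Medvedev logic}
\label{sec:assembly}

The class \(\Pi^0_1\) consists of the complements of recursively
enumerable (r.e.) sets. The set of Turing machines that never halt on
empty input is complete for this class under computable many-one
reductions. We pass from machines to sentences by the following
classical result \cite{Trakhtenbrot1950}; for proofs, see
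\cite[Section~9.1]{Libkin2004} or \cite{BGG1997}.

\begin{theorem}[Trakhtenbrot]\label{thm:import}
There is an algorithm that, given a Turing machine \(M\), produces a
first-order sentence \(\sigma_M\), without equality and with binary
relation symbols as its only nonlogical symbols, such that \(\sigma_M\)
has a finite model iff \(M\) halts on empty input.
\end{theorem}

\begin{proof}[Comment on the vocabulary]
The textbook sentence describes a halting computation by a linear order
and binary relations between times and tape positions. Any constants can
be replaced by existentially quantified variables, and any unary atom
\(U(x)\) by a binary atom \(U'(x,x)\). Equality is replaced by a new
binary symbol, together with axioms saying that it is a congruence. A
finite model of the new sentence then yields a finite model of the old
one as a quotient.\footnote{A single binary symbol suffices, although we
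do not need this. See \cite{KLW2022} for a machine-checked proof,
starting from the Post correspondence problem.}
\end{proof}

\begin{proposition}\label{prop:upper}
The complement of \(\ML\) is r.e.
\end{proposition}

\begin{proof}
Given \(\psi\) and \(n\geq1\), we can decide whether \(\psi\) is valid
on \(F(\{1,\ldots,n\})\), since there are finitely many worlds and
finitely many valuations of the variables of \(\psi\). Every Medvedev
frame is isomorphic to one of these. Hence \(\psi\notin\ML\) iff this
test fails for some \(n\).
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
The set \(\ML\) is \(\Pi^0_1\)-complete with respect to computable
many-one reductions.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, \(\ML\in\Pi^0_1\). The formula
\(\alpha(\sigma_M^*)\) is computable from \(M\), by
Theorem~\ref{thm:import} and the explicit constructions in
Definition~\ref{def:code}, \eqref{eq:translation} and \eqref{eq:alpha}.
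Theorems~\ref{thm:import}, \ref{thm:code} and~\ref{thm:recognition}
give, in this order,
\begin{align*}
 M\text{ halts on empty input}
 &\iff\sigma_M\text{ has a finite model}\\
 &\iff\sigma_M^*\text{ has a sorted model}\\
 &\iff\alpha(\sigma_M^*)\notin\ML.
\end{align*}
So \(M\mapsto\alpha(\sigma_M^*)\) is a many-one reduction of nonhalting
to \(\ML\).
\end{proof}

\begin{corollary}\label{cor:nore}
The logic \(\ML\) is neither decidable nor r.e., and no recursively
enumerable proof calculus is sound and complete for it.
\end{corollary}

\begin{proof}
If \(\ML\) were r.e., the reduction would make nonhalting r.e., which it
is not. Decidable sets are r.e., and so is the set of theorems of any
recursively enumerable calculus.
\end{proof}

\section*{Use of generative AI}

The proof and the text of this paper were produced by a generative AI
system. They have not been checked in a proof assistant.

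\end{document}
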